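\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Qpb}{\overline{\Q}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ha}{\mathrm{Ha}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Wr}{Wr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Three-term congruences characterize congruence groups}
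\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atkin and Swinnerton-Dyer expected the cusp forms on a noncongruence subgroup of $\SL_2(\Z)$ to have a $p$-adic basis satisfying three-term congruences. We prove that this fails for every noncongruence subgroup and every good prime $p$ as soon as the weight $k$ exceeds a constant times $p^2$ and has a parity in which noncongruence forms exist.

If the root of unity in the congruence is prescribed, then the forms satisfying it span only $O(\log k)$ dimensions modulo congruence forms. As a consequence, the modular subrepresentations of the noncongruence part of Scholl's $p$-adic Galois representation have total dimension $O(\log k)$.

The proofs rest on an explicit formula for Frobenius on the supersingular discs and on Ihara's theorem on the splitting of supersingular points.
\end{abstract}

\maketitle

\section{Introduction}

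Let $\Gamma$ be a subgroup of finite index in $\SL_2(\Z)$, and write its cusp forms of weight $k\ge2$ as $f=\sum a_nq^{n/N}$. The usual Hecke operators give no information about the forms that do not come from a congruence subgroup \cite{berger}. Nevertheless, Atkin and Swinnerton-Dyer \cite{ASD} found examples in which, for good primes $p$, the space $S_k(\Gamma)$ has a $p$-adic basis whose members satisfy
\begin{equation}\label{eq:ASD}
a_{np}-A\,a_n+\mu\,p^{k-1}a_{n/p}\equiv0 \pmod{p^{(k-1)(1+\ord_pn)}}\qquad(n\ge1).
\end{equation}
Here $A$ and the root of unity $\mu$ depend on the form. They expected such bases to exist in general, cf.\ \cite{LL,LLY}.
\smallskip

Scholl \cite{scholl} proved congruences with $2\dim S_k(\Gamma)+1$ terms for $p>k-2$. They reduce to \eqref{eq:ASD} when the space is one-dimensional, or when half of the Frobenius eigenvalues are distinct $p$-adic units. In many examples of small weight, $A$ is even a coefficient of a congruence newform. This happens in weight $3$ for the noncongruence lifts of $\overline{\Gamma_1(6)}$ found by Kiming, Sch\"utt and Verrill \cite{KSV}, who proposed to study the forms of odd weight on such lifts further. On the other hand, Kibelbek \cite{kibelbek} in weight $2$ and Kazalicki and Scholl \cite{KS} in weight $3$ gave particular groups for which no basis exists at certain non-ordinary primes. Their examples have complex multiplication.
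\smallskip

In this paper we show that the failure is universal. It occurs for every noncongruence subgroup and at every good prime. Thus three-term congruences, like bounded denominators \cite{CDT}, single out the congruence subgroups.
\smallskip

We use the following terminology. Let $N$ be six times the general level of $\Gamma$, and let $\Gamma^c$ be the smallest congruence subgroup containing $\Gamma$. All but finitely many primes are {\it good} for $\Gamma$ (Definition \ref{def:good}). We fix an embedding $\overline\Q\subset\Qpb$ and write $S_k(\Gamma)$ for the $\Qpb$-span of the cusp forms with algebraic coefficients. We call $f\in S_k(\Gamma)$ a {\it three-term form with multiplier} $\chi\in\Qpb$ if there are $A\in\Qpb$ and a constant $c$ such that
\begin{equation}\label{eq:three}
\ord_p\bigl(a_{np}-A\,a_n+\chi\,p^{k-1}a_{n/p}\bigr)\ge(k-1)\ord_pn-c\qquad(n\ge1).
\end{equation}
This is weaker than \eqref{eq:ASD}. A weight $k$ is {\it admissible} if either $k$ is even and $\langle\Gamma,-1\rangle$ is noncongruence, or $k$ is odd, $-1\notin\Gamma$ and $\Gamma$ is noncongruence. For a noncongruence group all weights of at least one parity are admissible. The dimension of $S_k(\Gamma)/S_k(\Gamma^c)$ grows linearly along the admissible weights and is zero in the others.

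\begin{thm}\label{Thm:basis}
There is a constant $C=C(\Gamma)$ with the following property. If $p$ is good and $k\ge Cp^2$ is admissible, then the three-term forms span a subspace of codimension at least $k/(Cp)$ in $S_k(\Gamma)$. In particular, $S_k(\Gamma)$ has no basis satisfying \eqref{eq:ASD}.
\end{thm}

\begin{cor}\label{Cor:char}
Let $p\equiv1\pmod N$ be good. Then $\Gamma$ is congruence if and only if $S_k(\Gamma)$ has a basis satisfying \eqref{eq:ASD} for every $k\ge2$.
\end{cor}

Originally the congruence was stated with $\mu=1$. For any prescribed $\mu$, almost no noncongruence forms satisfy it.

\begin{thm}\label{Thm:log}
There is a constant $C=C(\Gamma)$ such that for every good $p$, every $k\ge2$ and every root of unity $\mu$, the three-term forms with multiplier $\mu$ span a subspace of $S_k(\Gamma)/S_k(\Gamma^c)$ of dimension at most
$$
C\,p\,\Bigl(1+\frac{\log k}{\log p}\Bigr).
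$$
\end{thm}

So if $\mu$ is confined to a given finite set, there is no basis satisfying \eqref{eq:ASD} once the admissible weight $k$ exceeds a constant times $p$.
\smallskip

Next, let $L$ be a number field such that each $S_k(\Gamma)$ has a basis with coefficients in $L$. Let $V_k(\Gamma)$ be Scholl's representation of $\Gal(\overline\Q/L)$ over $\Qpb$. It has dimension $2\dim S_k(\Gamma)$, and individual examples are known in which it does not break into two-dimensional pieces \cite{scholl2}.

\begin{thm}\label{Thm:galois}
Let $p$ be good and suppose that $L\subset\Q_p$. Consider the irreducible two-dimensional subrepresentations of $V_k(\Gamma)/V_k(\Gamma^c)$ whose determinant is the $(1-k)$-th power of the cyclotomic character times a character of finite order. Their sum has dimension $O(\log k)$, with a constant depending on $\Gamma$, $L$ and $p$.
\end{thm}

For $L=\Q$ this covers every subrepresentation that comes from a congruence newform of weight $k$.
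\smallskip

Two questions are not decided here. For fixed $k$, Theorems \ref{Thm:basis} and \ref{Thm:log} say nothing about primes that are large compared with $k$. That is the range of Scholl's positive result, where the problem is tied to the distribution of ordinary primes. Also, Theorem \ref{Thm:galois} concerns subrepresentations. It applies to all constituents if $V_k(\Gamma)$ is semisimple, as one expects.
\smallskip

The main idea is that the Hecke operator $T_p$ does exist on the supersingular discs of a noncongruence curve. There the diamond operator is replaced by a permutation $R$ of the discs. By a theorem of Ihara \cite{ihara}, $R$ is induced by a single covering transformation only in the congruence case. A three-term congruence provides a second, global Hecke relation. We compare the two by means of the residue pairing, used for congruence groups by Coleman \cite{coleman1}, which we compute in the period coordinate of Gross and Hopkins \cite{GH}. The comparison forces different branches of a form to agree to high order at all supersingular points, and we then count zeros.
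\smallskip

Sections \ref{s:prelim}--\ref{s:discs} set up these techniques. Theorem \ref{Thm:basis} and its corollary are proved in section \ref{s:proof1}, and Theorem \ref{Thm:log} in section \ref{s:proof2}. Section \ref{s:galois} deduces Theorem \ref{Thm:galois} and returns to the lifts of $\overline{\Gamma_1(6)}$.

\section{Preliminaries on modular curves}\label{s:prelim}

Let $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. By \cite[Section 3]{KSV}, all conjugates of $T^N$ lie in $\Gamma$, and $\Gamma^c=\Gamma\cdot\Gamma(N)$. Let $\Delta$ be the intersection of all subgroups of $\Gamma(N)$ that contain these conjugates and have the same index as $\Gamma\cap\Gamma(N)$. Then $\Delta$ is normal of finite index in $\SL_2(\Z)$. Its modular curve $X$ is the unramified covering of $X(N)$ attached to a characteristic subgroup of the fundamental group. Put
$$
G=\Gamma_1(6)/\Delta,\qquad H=\Gamma(N)/\Delta .
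$$

\begin{defn}\label{def:good}
A prime $p$ is good if $p\ge7$ and $p$ divides neither $|G|$ nor $|\Aut G|$.
\end{defn}

From now on $p$ is good, so $p\nmid N$. We may assume $k\ge4$. The letter $C$ denotes constants that depend only on $\Gamma$ and may change from line to line. We normalize $|p|=1/p$. Let $W$ be the ring of Witt vectors of $\overline\F_p$. We work over a finite extension $K$ of $W[1/p]$, enlarged when necessary, with integers $\cO$. A bar denotes reduction modulo the maximal ideal.
\smallskip

Give $X(N)$ the model that classifies symplectic isomorphisms $\Z/N\times\mu_N\to E[N]$. Its cusp $\infty$ is rational with parameter $w=q^{1/N}$. The pointed covering $(X,\infty)$ has no automorphisms and is isomorphic to its Galois conjugates, so it descends to $\Q$. Since $p\nmid|H|$, Grothendieck's specialization theorem \cite[Exp.~X]{SGA} allows the same descent in characteristic $p$. Thus $X$ extends to a finite \'etale covering of $X(N)$ over $\Z_p$, and its geometric special fiber $\bar X$ is connected.

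Over $W$ the group $\SL_2(\Z)/\Delta$, of order prime to $p$, acts on $X$ and on the Hodge bundle $\omega$. We write $f|g=g^*f$ and abbreviate $S_k=S_k(\Delta)$, now with coefficients in $K$. For a form $f$, let $|f|_0$ be the supremum of the absolute values of its Fourier coefficients. It equals the supremum norm on the ordinary locus. We call $f$ integral if $|f|_0\le1$.

We have $X/G=X_1(6)$, on which $\omega$ has degree one. So a nonzero form of weight $\kappa$ on $\bar X$ has $\kappa|G|$ zeros. The zeros of the Hasse invariant $\Ha$ are simple and form the set $\Sigma$ of supersingular points. Hence
$$
|\Sigma|=(p-1)|G|.
$$
The group $G$ acts freely on $\Sigma$.

\subsection{Ihara's theorem}
Let $F$ be the $\overline\F_p$-linear Frobenius endomorphism of $\bar X$, and define $\sigma\in\Aut G$ by $Fg=\sigma(g)F$. Let $\epsilon=\pm1$ be such that $\epsilon p\equiv1\pmod6$. For a supersingular elliptic curve $E$ there is an isomorphism $E^{(p^2)}\cong E$ that turns the $p^2$-Frobenius into multiplication by $\epsilon p$. Therefore $F^2$ acts on the supersingular points of $X(N)$ through one diagonal matrix, and it fixes those of $X_1(6)$. For $y\in\Sigma$ we can thus define $g_y\in G$ by
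$$
g_y\,y=F^{-2}y .
$$

Ihara \cite{ihara} considers the model of $X(N)$ over $\F_{p^2}$, as a covering of the $j$-line, on which all supersingular points are rational. His theorem says that this curve has no nontrivial connected unramified covering in which all supersingular points split completely.

\begin{lem}\label{Lem:ihara}
For any $y_1\in\Sigma$, the elements $g_yg_{y_1}^{-1}$ with $y\in\Sigma$ generate $H$.
\end{lem}

\begin{proof}
Let $H'$ be the group that they generate. It does not depend on $y_1$, and it lies in $H$ because all $g_y$ have the same image in $G/H$. The formulas $g_{gy}=\sigma^{-2}(g)g_yg^{-1}$ and $g_{Fy}=\sigma(g_y)$ show that $H'$ is normal in $G$ and stable under $\sigma$. So $g_{y_1}F^2$ defines a model over $\F_{p^2}$ of the unramified covering $\bar X/H'\to\bar X/H$. It fixes every supersingular point of both curves. Ihara's theorem gives $H'=H$.
\end{proof}

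\subsection{The theta operator}
Put $\theta=q\,d/dq$. By \cite{katz2} there is a derivation $\Theta$ on forms modulo $p$ that raises weights by $p+1$ and acts as $\theta$ on expansions. It is defined locally, so it exists on $\bar X$ and commutes with $G$. It satisfies $\Theta\Ha=0$ and $\Theta^p=\Ha^{p+1}\Theta$. At a point $y\in\Sigma$ it acts on forms of weight $\kappa$ as multiplication by $\kappa$ times a nonzero factor. Dividing by a power of $\Ha$, we obtain for $u\ne0$ of weight $\kappa$
\begin{equation}\label{eq:theta}
\ord_y\Theta u\ge\ord_yu,\quad\text{with equality if } p\nmid\kappa+\ord_yu .
\end{equation}

\section{Residue pairing}\label{s:pairing}

Let $v\in[0,1]$ be the truncated valuation of the Hasse invariant on the rigid analytic curve $X$. For $y\in\Sigma$ let $D_y$ be the open residue disc. It maps isomorphically to a disc of $X_1(6)$. We use the following spaces:
\begin{itemize}
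\item $M_\kappa^\dagger$, the sections of $\omega^\kappa$ on $\{v<r\}$ for some $r>0$;
\item $\cA_\kappa$, the sections of $\omega^\kappa$ on the union of annuli $\{0<v<r\}$ for some $r>0$;
\item $\cD$, the bounded sections of $\omega^k$ on the union of the $D_y$.
\end{itemize}
Both $M_k^\dagger$ and $\cD$ are subspaces of $\cA_k$, and both contain $S_k$.

The quotient by the canonical subgroup lifts Frobenius on the region $v<p/(p+1)$ of $X(N)$ \cite{katz1}. Because $X\to X(N)$ is finite \'etale, it induces a unique lift of $F$ on the same region of $X$. Normalized pull-back and trace give operators $V$ and $U$ on $M_\kappa^\dagger$ and on $\cA_\kappa$, with
$$
V\sum a_nw^n=\sum a_nw^{np},\qquad U\sum a_nw^n=\sum a_{np}w^n .
$$
As on $X(N)$, the operator $U$ improves overconvergence. So it is compact on the Banach space $\cB$ of sections of $\omega^k$ on $\{v\le1/(p+2)\}$. In weight $k$ we put $\phi=p^{k-1}V$.

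The map $\theta^{k-1}\colon\omega^{2-k}\to\omega^k$ is a differential operator. It computes the de Rham cohomology of the $(k-2)$-th symmetric power of the Gauss--Manin connection, cf.\ \cite{coleman2}. It satisfies $\theta^{k-1}V=\phi\,\theta^{k-1}$ and $U\theta^{k-1}=p^{k-1}\theta^{k-1}U$. The connection is trivial on each $D_y$. Hence
$$
\cE=\theta^{k-1}\cA_{2-k}
$$
has finite codimension in $\cA_k$, and every element of $\cD$ has a primitive on the discs.

Let $\Res\colon\cA_2\to K$ be the sum of the residues on all annuli, where $\omega^2$ is identified with $\Omega^1$ away from the cusps. Define a pairing on $\cE$ by
$$
\langle\theta^{k-1}a,\eta\rangle=\Res(a\eta).
$$
Integration by parts shows that it is well defined. It vanishes on $\cD\times\cD$. By the residue theorem, $\Res(a\eta)=0$ if $a\in M^\dagger_{2-k}$ and $\eta\in M_k^\dagger$ is cuspidal. Finally, $\Res\circ\,U=\Res$ and $U(Va\cdot\eta)=a\,U\eta$ give
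\begin{equation}\label{eq:adj}
\langle\phi\eta,\eta'\rangle=\langle\eta,U\eta'\rangle,\qquad
\langle U\eta,\eta'\rangle=\langle\eta,\phi\eta'\rangle .
\end{equation}

The next two lemmas adapt arguments of Coleman \cite{coleman2} and Serre \cite{serre}.

\begin{lem}\label{Lem:flat}
For $f=\sum a_nw^n\in M_k^\dagger$ there is $f^\flat\in M^\dagger_{2-k}$ with expansion $\sum_{p\nmid n}(n/N)^{1-k}a_nw^n$. It satisfies $\phi Uf=p^{k-1}(f-\theta^{k-1}f^\flat)$.
\end{lem}

\begin{proof}
We first show that $M_k^\dagger/\theta^{k-1}M_{2-k}^\dagger$ has finite dimension. For $f$ in a subspace of finite codimension, we have $f=\theta^{k-1}a$ on the annuli, where the \v Cech class of $a$ in $H^1(X,\omega^{2-k})$ is zero. Then $a=a'+a''$ with $a'\in M^\dagger_{2-k}$ and $a''$ analytic on the discs. So $f-\theta^{k-1}a'$ is a classical form, as required.

Since $UV=1$, we get $VU=1$ on this quotient. Thus for any $f$ we have $f-VUf=\theta^{k-1}a$ with $a\in M^\dagger_{2-k}$. Take $f^\flat=a-VUa$.
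\end{proof}

Let $S_k^+$ be the space of $f\in S_k$ such that $U^jf\to0$ in $\cB$.

\begin{lem}\label{Lem:ord}
The codimension of $S_k^+$ in $S_k$ is at most $Cp$.
\end{lem}

\begin{proof}
As $|Uf|_0\le|f|_0$, all slopes of $U$ on $\cB$ are non-negative. So it suffices to bound the dimension of the part of slope zero. Its reduction is a space of the same dimension, consisting of forms on the ordinary locus of $\bar X$, on which $U$ is bijective.

Let $\kappa(u)$ be the least weight of a holomorphic form on $\bar X$ with the same expansion as $u$. We have $\kappa(Vu)=p\,\kappa(u)$ and $VUu=u-\theta^{p-1}u$. Hence $p\,\kappa(Uu)\le\kappa(u)+p^2-1$. Therefore the maximum of $\kappa$ on our space is at most $p+1$, and its dimension is at most $(p+1)|G|+1$.
\end{proof}

\subsection{The local Hecke operator}
Define $R$ on $\cA_\kappa$ and on $\cD$ (where $\kappa=k$) by
$$
R\eta=\epsilon^\kappa\,\eta|g_y\quad\text{on }D_y .
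$$
Up to sign, $R$ transports a section from $D_{F^{-2}y}$ to $D_y$ through their common image in $X_1(6)$. So it commutes with $U$, $V$ and $\theta^{k-1}$, and it preserves the pairing. Moreover
\begin{equation}\label{eq:Rg}
R(\eta|g)=(R\eta)|\sigma^2(g)\qquad(g\in G).
\end{equation}
If $\sigma^s=1$, then $F^{2s}$ acts $G$-equivariantly on each $G$-orbit in $\Sigma$. Hence $R^{2s|G|}=1$, and $R$ has finite order prime to $p$.

\begin{lem}\label{Lem:T}
The operator $\cT=U+R\phi$ maps $\cD$ to $\cD$.
\end{lem}

\begin{proof}
Let $x$ be the image of $y$ in $X_1(6)$. The Hecke correspondence $T_p$ on $X_1(6)$ takes bounded sections on the disc of $Fx=F^{-1}x$ to bounded sections on the disc of $x$. Separating the canonical subgroup from the other $p$ subgroups gives $T_p=U+\epsilon^k\phi$ near the boundary. Apply this to the restriction of $f\in\cD$ to $D_{F^{-1}y}$, and transport the result to $D_y$. It equals $Uf+\phi Rf$ on the annulus.
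\end{proof}

For $f,f'\in\cD$ put
$$
b(f,f')=\langle\phi f,f'\rangle .
$$
Then
\begin{equation}\label{eq:inv}
b(Rf,Rf')=b(f,f')=b\bigl(f|\sigma(g),f'|g\bigr)\qquad(g\in G).
\end{equation}

\begin{prop}\label{Prop:identities}
Let $f\in S_k$ be a three-term form with multiplier $\chi$, and let $f'\in S_k^+$. Then
\begin{align}
b\bigl((\chi-R)f,f'\bigr)&=0,\label{eq:first}\\
b\bigl((\chi^2-R^2)f,\cT f'\bigr)+p^{k-1}\Res(Rf^\flat\cdot f')&=0.\label{eq:second}
\end{align}
\end{prop}

\begin{proof}
Put $\delta=(U-A+\chi\phi)f$ and $\delta_j=p^{-j(k-1)}U^j\delta$. Condition \eqref{eq:three} says that $|\delta_j|_0$ is bounded. Split $\cB$ into its parts of slope $\le k-1$ and $>k-1$. The second component of $\delta_j$ tends to zero in $\cB$. The first is therefore bounded for $|\cdot|_0$, and it lies in a space of finite dimension. So $\delta_j$ is bounded in $\cB$.

For cuspidal $\eta,\eta'\in M_k^\dagger\cap\cE$, Lemma \ref{Lem:flat}, \eqref{eq:adj} and the residue theorem give
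$$
\langle U\eta,U\eta'\rangle=\langle\phi U\eta,\eta'\rangle=p^{k-1}\langle\eta,\eta'\rangle .
$$
Let $\eta'$ be one of $f'$, $Uf'$, $\phi f'$. Then $U^j\eta'\to0$ in $\cB$. The pairing is continuous on $\cB\cap\cE$, since it can be computed on circles interior to the annuli. Hence $\langle\delta,\eta'\rangle=\langle\delta_j,U^j\eta'\rangle$ is zero.

By Lemma \ref{Lem:T} we have $\delta\equiv\phi(\chi-R)f$ modulo $\cD$. This gives \eqref{eq:first}.

Next, $(U+A+\chi\phi)\delta=(U+\chi\phi)^2f-A^2f$ is orthogonal to $f'$ by \eqref{eq:adj}. So is $\cT^2f\in\cD$. Subtracting, and using $U\phi=p^{k-1}$, we find
$$
\langle\phi^2h,f'\rangle+\langle(\chi-R)\phi Uf,f'\rangle=0,\qquad h=(\chi^2-R^2)f .
$$
The first term is $\langle\phi h,Uf'\rangle$. It equals $b(h,\cT f')$, because $\langle\phi h,\phi Rf'\rangle=p^{k-1}\langle h,Rf'\rangle=0$. The second term is $p^{k-1}\Res(Rf^\flat\cdot f')$, by Lemma \ref{Lem:flat} and $\Res(f^\flat f')=0$.
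\end{proof}

\section{Supersingular discs}\label{s:discs}

On each supersingular disc of $X_1(6)$ choose a coordinate $t$ and a generator of $\omega$ over $W$, and pull them back to $X$. If $f\in\cD$ is $\sum_ic_{y,i}t^i$ on $D_y$, put
$$
|f|_r=\max_{y,i}|c_{y,i}|\,p^{-ir}\quad(0\le r\le\tfrac12),\qquad\|f\|=|f|_{1/2}.
$$
For $r>0$ this is the supremum norm on $\{v\ge r\}$. On $S_k$ the norm $|\cdot|_0$ is the one used before. The group $G$ and the operator $R$ preserve all these norms. We have
\begin{equation}\label{eq:convex}
|f|_{1/4}^2\le|f|_0\,\|f\| .
\end{equation}
If $|f|_0=1$, then also
\begin{equation}\label{eq:order}
\|f\|\ge p^{-\frac12\ord_y\bar f}\qquad\text{for every }y\in\Sigma .
\end{equation}

\begin{prop}\label{Prop:formula}
On the part $v\ge1/4$ of each $D_y$ there are coordinates $z,z'$ and generators $\Omega,\Omega'$ of $\omega$ with the following properties. They are pulled back from $X_1(6)$, the generators have norm one, and both coordinates have valuation $v$ where $v<1$. If $f=\sum f_{y,i}z'^i\Omega'^k$ and $f'=\sum f'_{y,i}z^i\Omega^k$ on $D_y$, then
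\begin{equation}\label{eq:formula}
b(f,f')=\frac{p^{k-1}}{(k-1)!}\sum_{i\ge0}\binom{i+k-1}{i}^{-1}p^i\sum_{y\in\Sigma}c_y\,f_{Fy,i}\,f'_{y,i}
\end{equation}
with units $c_y\in W^\times$.
\end{prop}

\begin{proof}
Let $x$ be a supersingular point of $X_1(6)$ and $M_x=H^1_{\rm cris}(E_x/W)$. The horizontal sections of the Gauss--Manin connection on the disc of $x$ are identified with $M_x\otimes K$, compatibly with isogenies \cite{BO}. Choose a basis $\alpha_1,\alpha_2$ of $M_x$ such that $\alpha_1$ spans the Hodge line modulo $p$.

We may center $t$ at the $W$-point where the Hodge line is $W\alpha_1$. A generator of $\omega$ is then $u_1\alpha_1+u_2\alpha_2$ with $u_1=1+\cdots$ and $u_2=ct+\cdots$. Here $c$ is a unit by Kodaira--Spencer. By Taylor's formula, the coefficients of $t^n$ in $u_1$ and $u_2$ lie in $\frac1{n!}W$. Now $\ord_pn!\le(n-1)/(p-1)$ and $1/(p-1)<1/4$. So on $v\ge1/4$ the function $z=u_2/u_1$ is a coordinate with $|z|=|t|$, and $\Omega=\alpha_1+z\alpha_2$ has norm one. Up to constant factors in $W^\times$ we have
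\begin{equation}\label{eq:bol}
\Omega^2=dz,\qquad\theta^{k-1}\bigl(a(z)\,\Omega^{2-k}\bigr)=a^{(k-1)}(z)\,\Omega^k .
\end{equation}
The second formula is Bol's identity, with $z$ in the role of the period $\tau$.

Since $E_x$ is supersingular, the map $M_{Fx}\to M_x$ induced by the Frobenius isogeny has image $W\alpha_1+pW\alpha_2$. Let $\alpha_1',\alpha_2'$ be the preimages of $p\alpha_2,\alpha_1$. They form a basis, and $\alpha_1'$ spans the kernel modulo $p$, which is the Hodge line. Use this basis to define $z'$ and $\Omega'$ on the disc of $Fx$.

The quotient by the canonical subgroup takes the circle $v=1/2$ to the circle $v=1/2$ \cite[Theorem 3.10.7]{katz1}. This isogeny pulls $\Omega'$ back to $p\alpha_2+z'\alpha_1$, which must be a multiple of $\Omega$. Thus $z'=p/z$, and the pull-back is $z'\Omega$. In weight $\kappa$ the operator $V$ is $p^{-\kappa}$ times pull-back, so
$$
V\bigl(a(z')\,\Omega'^\kappa\bigr)=a(p/z)\,z^{-\kappa}\,\Omega^\kappa .
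$$

Let $a$ be a primitive of $f$ on the discs, so that $b(f,f')=\Res(Va\cdot f')$. The section $Va\cdot f'$ is analytic on $0<v<p/(p+1)$, and we take its residues at $v=1/2$. By \eqref{eq:bol} we can choose $a$ so that on this circle in $D_y$, up to a unit,
$$
Va=\sum_{i\ge0}\frac{i!\,p^{i+k-1}}{(i+k-1)!}\,f_{Fy,i}\,z^{-i-1}\,\Omega^{2-k}.
$$
Formula \eqref{eq:formula} follows.
\end{proof}

Write $f^{(i)}$ for the part of degree $i$. We use the coordinate $z'$ for the first argument of $b$ and $z$ for the second. Both gradings are preserved by $G$ and $R$. We can restate \eqref{eq:formula} as
$$
b_0(f,f'):=\frac{(k-1)!}{p^{k-1}}\,b(f,f')=\sum_{i\ge0}\lambda_i\,[f^{(i)},f'^{(i)}],\qquad\lambda_i=\binom{i+k-1}{i}^{-1}.
$$
In each degree, $[\ ,\ ]$ identifies one space isometrically with the dual of the other, for the norm $\|\cdot\|$. A prime power dividing $\binom nj$ is at most $n$, so
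\begin{equation}\label{eq:lambda}
1\le|\lambda_i|\le i+k .
\end{equation}

The next proposition says that orthogonality to a large space forces vanishing to high order. Let $\pi$ be an idempotent in the $\cO$-algebra of operators generated by $G$ and $R$, and let $\pi'$ be its adjoint under \eqref{eq:inv}. Put $\cJ=\pi\cD$ and $\cJ'=\pi'\cD$. Their graded pieces all have the same dimension $\rho$. They are again isometrically dual, since $\pi$ and $\pi'$ have norm at most one.

\begin{prop}\label{Prop:vanishing}
Let $m,\ell\ge1$ be integers with $m+k\le p^\ell$. Let $S'\subset\cJ'$ be a subspace such that
$$
\dim S'\ge\rho(m-\ell),\qquad|f'|_0\le p^{m/2+\ell}\|f'\|\quad(f'\in S').
$$
Then there is a subspace $\cJ^\circ\subset\cJ$ of codimension at most $21\rho\ell$ such that every $h\in\cJ^\circ$ with $b(h,S')=0$ satisfies
$$
\|h\|\le p^{-m/2-10\ell}\,|h|_0 .
$$
\end{prop}

\begin{proof}
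Put $n=m+20\ell$. Let $f'\in S'$ and $i=m+j\ge n$. By \eqref{eq:convex},
$$
\|f'^{(i)}\|\le p^{-i/4}|f'|_{1/4}\le p^{\ell/2-j/4}\|f'\| .
$$
Also $|\lambda_i|\le p^\ell(j+1)\le p^{\ell+j/8}$, since $j\ge20$ and $p\ge7$. Hence
\begin{equation}\label{eq:tail}
|\lambda_i|\,\|f'^{(i)}\|\le p^{-\ell}\|f'\|\qquad(i\ge n).
\end{equation}
In particular, the truncation $f'\mapsto f'_{<n}$ to degrees below $n$ is an isometry on $S'$. Choose a norm-orthogonal complement to its image in $\cJ'_{<n}$. This complement has dimension at most $21\rho\ell$. Let $\cJ^\circ$ be its annihilator under $b_0$.

Let $h\ne0$ be as in the statement. By \eqref{eq:lambda}, the functional $b_0(h,\cdot)$ on $\cJ'_{<n}$ has norm at least $\|h_{<n}\|$. As $h\in\cJ^\circ$, this norm is attained on the image of $S'$. There we have $b_0(h,f'_{<n})=-b_0(h,f'_{\ge n})$, so \eqref{eq:tail} gives $\|h_{<n}\|\le p^{-\ell}\|h\|$. Thus $\|h\|$ is attained in a degree $\ge n$, and $|h|_{1/4}\ge p^{n/4}\|h\|$. Now \eqref{eq:convex} gives $\|h\|\le p^{-n/2}|h|_0$.
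\end{proof}

For the rest of the paper we put
$$
\ell=\bigl\lceil C_0(1+\log k/\log p)\bigr\rceil ,
$$
where $C_0$ is sufficiently large in terms of $\Gamma$.

\section{Proof of Theorem \ref{Thm:basis}}\label{s:proof1}

Let $k\ge Cp^2$ be admissible, and let $Y\subset S_k(\Gamma)$ be the span of the three-term forms. Write $\bar S_k$ and $\bar S_k(\Gamma)$ for the reductions of the lattices of integral forms. For integral $f$, the form $f^\flat$ is integral and its reduction $\bar f^\flat$ depends only on $\bar f$. It is a section of $\omega^{2-k}$ on $\bar X$ with poles in $\Sigma$. Define
$$
Z=\Bigl\{\bar f\in\bar S_k(\Gamma)\ \Big|\ \sum_{y\in\Sigma}\Res_y\bigl((\bar f^\flat|g_y)\,\bar f'\bigr)=0\ \text{ for all }\bar f'\in\bar S_k\Bigr\}.
$$
We show that $Z$ is nearly as large as $Y$, and then that it has large codimension.

\begin{lem}\label{Lem:YZ}
$\dim Y\le\dim Z+Cp\ell$.
\end{lem}

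\begin{proof}
Choose a basis $f_j$ of $Y$ consisting of three-term forms, with multipliers $\chi_j$. Define an endomorphism $\Lambda$ of $Y$ by $\Lambda f_j=\chi_jf_j$. Then \eqref{eq:first} and \eqref{eq:second} hold for all $f\in Y$ and $f'\in S_k^+$, with $\Lambda$ in place of $\chi$. By Lemma \ref{Lem:ord}, there is a subspace $Y_1\subset Y$ of codimension at most $Cp$ on which they hold for all $f'\in S_k$. Put $h(f)=\Lambda f-Rf$.

Let $m=\lfloor k/(p-1)\rfloor$. A nonzero element of $\bar S_k$ has order at most $m$ at some point of $\Sigma$. So \eqref{eq:order} gives $|f'|_0\le p^{m/2}\|f'\|$ on $S_k$. Cusp forms are the sections of $\Omega^1\otimes\omega^{k-2}$, and $(k-2)|G|>(m-1)|\Sigma|$. By Riemann--Roch and Nakayama's lemma, the integral forms in $S_k$ therefore surject onto $\bigoplus_y\cO[[t]]/(t^{m-1})$. In particular $\dim S_k\ge|\Sigma|(m-1)$.

Thus Proposition \ref{Prop:vanishing} applies with $\pi=1$, $\rho=|\Sigma|$ and $S'=S_k$. Put
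$$
Y_2=\{f\in Y_1\mid h(f)\in\cJ^\circ\},\qquad Y_3=\{f\in Y_2\mid\Lambda f\in Y_2\}.
$$
Then $Y_3$ has codimension at most $Cp\ell$ in $Y$. We will prove that its reduction lies in $Z$.
\smallskip

Let $f\in Y_2$ be integral. We first claim that $\Lambda f$ is integral. Otherwise, after scaling, $h(f)$ and $\Lambda f$ have norm one and the same reduction. By Proposition \ref{Prop:vanishing} and \eqref{eq:order}, this element of $\bar S_k$ has order greater than $m$ at every point of $\Sigma$, which is impossible. So $h(f)$ is integral, and $\|h(f)\|\le p^{-m/2-10\ell}$.

We next claim that
\begin{equation}\label{eq:small}
|b(h(f),u)|<|p^{k-1}|\qquad\text{for all }u\in\cD\text{ with }|u|_0\le1 .
\end{equation}
Since $b(h(f),S_k)=0$, we may subtract a cusp form and assume that $u$ is divisible by $t^{m-1}$. Then $\|u^{(i)}\|$ is at most $p^{-(m-1)/2}$, and also at most $p^{-(m-1+i)/4}$. Use the first bound for $i<m$. For $i=m+j\ge m$ use the second, together with $|\lambda_i|\le p^\ell(j+1)\le p^{\ell+(j+1)/4}$. In both cases $|\lambda_i|\,\|u^{(i)}\|\le p^{\ell-(m-1)/2}$. Hence
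$$
|b_0(h(f),u)|\le p^{-m-9\ell+1/2}<p^{-m}\le|(k-1)!| ,
$$
which proves \eqref{eq:small}.

Finally let $f\in Y_3$ and $f'\in S_k$ be integral. Then $\cT f'\in\cD$ is integral, because $Uf'$ and $\phi f'$ are. We have $(\Lambda^2-R^2)f=h(\Lambda f)+Rh(f)$. So \eqref{eq:second} reads
$$
-p^{k-1}\Res(Rf^\flat\cdot f')=b\bigl(h(\Lambda f),\cT f'\bigr)+b\bigl(h(f),R^{-1}\cT f'\bigr).
$$
By \eqref{eq:small} we get $|\Res(Rf^\flat\cdot f')|<1$. This means that $\bar f\in Z$.
\end{proof}

\begin{lem}\label{Lem:Z}
The codimension of $Z$ in $\bar S_k(\Gamma)$ is at least $k/(Cp)$.
\end{lem}

\begin{proof}
Let $g_1$ be the most frequent value of $g_y$. It is taken at $p-1$ points at least. Let $\Gamma_k$ be $\Gamma$ if $k$ is odd and $\langle\Gamma,-1\rangle$ if $k$ is even. As $k$ is admissible, $\Gamma_k$ does not contain $\Gamma(N)$. By Lemma \ref{Lem:ihara} there is $y_2\in\Sigma$ such that $g_2=g_{y_2}$ satisfies $g_2g_1^{-1}\notin\Gamma_k/\Delta$. For a form $u$ put
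$$
\tilde u=u|g_2-u|g_1 .
$$

Let $k_1$ be the largest integer with $k_1\equiv k\pmod{p-1}$ and $k_1+p^2\le k/(2|G|)$. By the dimension formula, adjoining $g_2g_1^{-1}$ to $\Gamma$ lowers the dimension of the space of cusp forms in all large weights of the parity of $k$. Invariants commute with reduction, since $p\nmid[\SL_2(\Z):\Delta]$. So we can write $k_1=k_0+12s$ with $k_0\le C$ and find $u_*\in\bar S_{k_0}(\Gamma)$ with $\tilde u_*\ne0$. Using the Dedekind eta function and the $j$-invariant, put
$$
u_i=u_*\,\eta^{24s}\,(j-j(y_2))^i\in\bar S_{k_1}(\Gamma)\qquad(0\le i\le s).
$$
The orders $o_i=\ord_{y_2}\tilde u_i$ form an arithmetic progression with difference $1$, $2$ or $3$, and $o_0\le k_0|G|$.

Let $1\le\nu\le p-1$ satisfy $\nu\equiv1-k\pmod{p-1}$. Put
$$
k_2=k_1+\nu(p+1),\qquad d=\frac{k_2+k-2}{p-1}.
$$
Let $I$ be the set of $i\le s$ with $o_i<d-p-1$ and $p\nmid k_1+o_i$. We have $s\ge k/C$, $d\ge k/p$ and $k\ge Cp^2$. Hence $|I|\ge k/(Cp)$.

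Let $u\ne0$ be in the span of the $u_i$ with $i\in I$, and put $\bar f=\Ha^{(k-k_1)/(p-1)}u$. It suffices to show that $\bar f\notin Z$. By \eqref{eq:theta},
\begin{equation}\label{eq:low}
\ord_{y_2}\Theta\tilde u<d-p-1 .
\end{equation}
Comparing expansions and weights gives $\bar f^\flat=\Ha^{-d}\Theta^\nu u$.

Suppose that $\bar f\in Z$. By Serre duality, there is a section of $\omega^{2-k}$, regular outside $\Sigma$, that has the same principal part as $\bar f^\flat|g_y$ at every $y\in\Sigma$. Multiplying it by $\Ha^d$, we obtain a holomorphic form $u'$ of weight $k_2$ with
$$
\ord_y\bigl(u'-(\Theta^\nu u)|g_y\bigr)\ge d\qquad(y\in\Sigma).
$$
So $u'-(\Theta^\nu u)|g_1$ has at least $d(p-1)\ge k>k_2|G|$ zeros, and it vanishes identically. Taking $y=y_2$ gives $\ord_{y_2}\Theta^\nu\tilde u\ge d$. By \eqref{eq:theta}, the form $\Theta^p\tilde u=\Ha^{p+1}\Theta\tilde u$ also has order at least $d$ at $y_2$. This contradicts \eqref{eq:low}.
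\end{proof}

By the two lemmas, $Y$ has codimension at least $k/(Cp)-Cp\ell$ in $S_k(\Gamma)$. Write $k=xp^2$. The first term is $xp/C$, and the second is at most $Cp(1+\log x)$. The first dominates when $x$ is large in terms of $\Gamma$. This proves Theorem \ref{Thm:basis}.
\qed

\begin{proof}[Proof of Corollary \ref{Cor:char}]
If $\Gamma$ is noncongruence, apply Theorem \ref{Thm:basis}. Otherwise $\Gamma$ contains $\Gamma(N)$. Since $p\equiv1\pmod N$, the Hecke operator $T_p=U+\phi$ on $S_k(\Gamma(N))$ commutes with $\SL_2(\Z/N)$. It is diagonalizable, so $S_k(\Gamma)$ has a basis of eigenforms.
\end{proof}

\section{Proof of Theorem \ref{Thm:log}}\label{s:proof2}

Fix a root of unity $\mu$ and put
$$
Q=\bigl\{f\in S_k\mid b((\mu-R)f,S_k)=0\bigr\}.
$$
We have $S_k(\Gamma)\cap S_k(\Gamma(N))=S_k(\Gamma^c)$. By \eqref{eq:first} and Lemma \ref{Lem:ord}, it therefore suffices to show that the image of $Q$ in $S_k/S_k(\Gamma(N))$ has dimension at most $Cp\ell$.

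\subsection{Idempotents}
The ring $\cO[G]$ is a product of matrix algebras over $\cO$, and $\sigma^2$ permutes the factors. On a factor whose orbit has length $s$, the automorphism $\sigma^{2s}$ has order prime to $p$. So it is conjugation by a matrix that is diagonal in a suitable basis. Let $e_0$ be a diagonal idempotent of rank one, and put
$$
e_\tau=\sigma^{2\tau}(e_0)\quad(\tau\in\Z/s),\qquad e=\sum_\tau e_\tau .
$$
In this way $1$ becomes a sum of orthogonal idempotents $e$, which commute with $R$ by \eqref{eq:Rg}. The reduction of the right module $e\cO[G]$ is the sum of the pairwise non-isomorphic simple modules $e_\tau\overline\F_p[G]$.

By \eqref{eq:inv}, $Q$ is the direct sum of the spaces $Q|e$. The averaging idempotent $e_H$ of $H$ is central and fixed by $\sigma$, so $ee_H$ is either $e$ or $0$. In the first case $Q|e\subset S_k(\Gamma(N))$. We fix $e$ with $ee_H=0$ and bound $\dim Q|e$.

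Let $r$ be the rank of $e\cO[G]$. Multiplication by a form of weight one for $\Gamma_1(6)$ whose zero is not a cusp gives an exact sequence $0\to S_{k-1}\to S_k\to K[G]\to0$. Hence
\begin{equation}\label{eq:dim}
\dim S_k|e\ge rk-C .
\end{equation}

Let $P$ be the projector onto the sum of the eigenspaces of $R$ for the eigenvalues other than $\mu$. It lies in $\cO[R]$, because $R$ has order prime to $p$. Define $\pi$ by $\pi f=Pf|e$, and let $\cJ,\cJ',\rho$ be as in section \ref{s:discs}.

For $y\in\Sigma$ define an automorphism of $e\cO[G]$ by $R_y(x)=\epsilon^k\sigma^{-2}(x)g_y$. By \eqref{eq:Rg}, for $f\in\cD|e$ and $x\in e\cO[G]$ we have
\begin{equation}\label{eq:Ry}
\bigl((\mu-R)f\bigr)|x=f|(\mu-R_y)x\quad\text{on }D_y .
\end{equation}
Consider the part of a graded piece of $\cD|e$ that is supported on the $G$-orbit of $y$. Restricting $f|x$ to $D_y$ identifies it with the dual of $eK[G]$, and $R$ with the transpose of $R_y$. So if $\rho_y$ is the rank of $\mu-R_y$, then
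$$
\sum_{y\in\Sigma}\rho_y=|G|\rho,\qquad\rho\le(p-1)r .
$$
If $\rho$ were zero, then $xg_y$ would be independent of $y$ for all $x\in e\cO[G]$. By Lemma \ref{Lem:ihara} this would give $ee_H=e$. Hence $\rho>0$. Put
$$
m=r+1+\bigl\lfloor r(k+r-1)/\rho\bigr\rfloor .
$$
Note that $m>k/(p-1)$ and $m+k\le p^\ell$.

\subsection{Wronskians}
We show that $(\mu-R)f$ cannot vanish to order $m$, even approximately. The method is that of Shidlovsky's lemma in transcendence theory, together with a $p$-adic lower bound for the Wronskian. For forms $f_1,\dots,f_r$ of weight $\kappa$, the Wronskian $\Wr(f_1,\dots,f_r)=\det(\theta^{j-1}f_i)$ is a form of weight $r(\kappa+r-1)$. On each $D_y$ it is a unit times the Wronskian with respect to $t$.

\begin{lem}\label{Lem:wronski}
If $f_1,\dots,f_r$ are integral of weight $\kappa\ge2$ and have independent reductions, then $|\Wr(f_1,\dots,f_r)|_0\ge\kappa^{-c}$, where $c$ depends only on $r$ and $|G|$.
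\end{lem}

\begin{proof}
Let $f$ have norm one and lie in the span of $f_2,\dots,f_r$. The function $\bar f/\bar f_1$ is non-constant of degree at most $\kappa|G|$. Expand $f/f_1$ on a non-cuspidal residue disc where $\bar f_1\ne0$. Some coefficient of index $1\le n\le\kappa|G|$ is a unit. Differentiating gives
$$
|\Wr(f_1,f)|_0\ge|n|\ge1/(\kappa|G|).
$$
So the forms $f_i^*=\Wr(f_1,f_i)$, $2\le i\le r$, have weight $2\kappa+2$ and span a lattice whose elementary divisors in its saturation have absolute value at least $1/(\kappa|G|)$. The lemma follows by induction from the identity
$$
\Wr(f_1,\dots,f_r)=f_1^{2-r}\,\Wr(f_2^*,\dots,f_r^*),
$$
since $|\cdot|_0$ is multiplicative.
\end{proof}

\begin{lem}\label{Lem:jets}
For $f\in S_k|e$ we have $|f|_0\le p^{m/2+\ell}\,\|(\mu-R)f\|$.
\end{lem}

\begin{proof}
Let $|f|_0=1$. If the inequality fails, then $(\mu-R)f$ lies in the ideal $(t^m,p^\ell)$ on every disc. The same then holds for its translates by $\cO[G]$.

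Put $f_\tau=f|e_\tau$. By \eqref{eq:Rg} we have $((\mu-R)f)|e_{\tau+1}=\mu f_{\tau+1}-Rf_\tau$. If $\bar f_\tau=0$, then $\bar f_{\tau+1}$ has order at least $m>k/(p-1)$ at every point of $\Sigma$, so it is zero too. As $\bar f\ne0$, no $\bar f_\tau$ vanishes. Since the simple modules $e_\tau\overline\F_p[G]$ are pairwise non-isomorphic, the map $x\mapsto f|x$ on $e\cO[G]$ is injective after reduction.

Let $\Phi$ be the Wronskian of the image of a basis of $e\cO[G]$. Up to a unit it does not depend on the basis. By Lemma \ref{Lem:wronski} and the choice of $\ell$, we have $|\Phi|_0>p^{1-\ell}$.

The operator $R_y$ has order prime to $p$, so it is diagonalizable over $\cO$. A nonzero difference of two roots of unity divides $p$. By \eqref{eq:Ry}, an eigenbasis therefore contains $\rho_y$ elements $x$ with $f|x\in(t^m,p^{\ell-1})$ on $D_y$. Hence
$$
\Phi\in\bigl(t^{\rho_y(m-r)},p^{\ell-1}\bigr)\quad\text{on }D_y .
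$$
Scale $\Phi$ to norm one. Its reduction has at least $\sum_y\rho_y(m-r)=|G|\rho(m-r)$ zeros. So $\rho(m-r)\le r(k+r-1)$, contrary to the definition of $m$.
\end{proof}

We can now finish the proof. By \eqref{eq:inv}, the adjoint of $\pi$ is $\pi'f=P'f|e'$. Here $P'$ is the projector attached to $\mu^{-1}$, and $e'$ is the image of $e$ under the anti-automorphism $g\mapsto\sigma^{-1}(g)^{-1}$. The idempotent $e'$ is of the same kind as $e$. By duality, the pair $(e',\mu^{-1})$ has the same $r$, $\rho$ and $m$. Lemma \ref{Lem:jets} for this pair gives, for $f'\in S_k|e'$,
$$
|P'f'|_0\le|f'|_0\le p^{m/2+\ell}\,\|(\mu^{-1}-R)f'\|\le p^{m/2+\ell}\,\|P'f'\| .
$$
In particular $P'$ is injective on $S_k|e'$. By \eqref{eq:dim} its image $S'$ has dimension at least $rk-C\ge\rho(m-\ell)$. So Proposition \ref{Prop:vanishing} applies to $S'$.

Let $f\in Q|e$. Then $h=(\mu-R)f$ lies in $\cJ$, and $b(h,S')=0$. If $h\in\cJ^\circ$, then
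$$
|f|_0\le p^{m/2+\ell}\|h\|\le p^{-9\ell}|h|_0\le p^{-9\ell}|f|_0 ,
$$
so $f=0$. Therefore $\dim Q|e\le21\rho\ell\le21\,rp\ell$. Summing over $e$ proves Theorem \ref{Thm:log}.
\qed

\begin{rem}
With Scholl's normalization of the local parameter \cite{scholl,KS}, Frobenius may act by $w\mapsto\xi w^p$ for an $N$-th root of unity $\xi$. The congruence then involves $\xi^{-n}a_{np}$ and $\xi^{n/p}a_{n/p}$. This amounts to composing $F$ with a power of $T\in G$. The proofs of Theorems \ref{Thm:basis} and \ref{Thm:log} apply without change.
\end{rem}

\section{Galois representations}\label{s:galois}

The representation $V_k(\Delta)$ of $\Gal(\overline\Q/\Q)$ is the parabolic \'etale cohomology of $X$ with coefficients in $\Sym^{k-2}$ of the first cohomology of the universal elliptic curve. Over $L$, the representation $V_k(\Gamma)/V_k(\Gamma^c)$ is the direct summand given by the kernel of the trace from $\Gamma$ to $\Gamma^c$.

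We use the following facts from Scholl's construction \cite{scholl}, \cite[Section 2]{KS} and the comparison theorem \cite{faltings}. The representation $V_k(\Delta)$ is unramified outside $p|G|$ and crystalline at $p$. Its filtered Frobenius module has Hodge jumps $0$ and $k-1$, and the last step of the filtration is $S_k$. Expansion at $\infty$ extends to a map from this module to the quotient of $\Z_p[[w]]\otimes\Qpb$ by the image of $\theta^{k-1}$, under which Frobenius becomes $\phi$.

\begin{proof}[Proof of Theorem \ref{Thm:galois}]
Consider a subrepresentation as in the theorem, and let $\psi$ be the finite order part of its determinant. We first show that $\psi$ lies in a finite set that does not depend on $k$.

The composition factors of $\Sym^{k-2}\F_p^2$ are among the finitely many simple $\F_p[\GL_2(\F_p)]$-modules. Taking cohomology of the open modular curve, we see that only finitely many simple Galois modules occur in the reductions of all the $V_k(\Delta)$. So there are finitely many possibilities for the part of $\psi$ of order prime to $p$. Moreover $\psi$ is crystalline of finite order, and hence unramified, at the places above $p$. By class field theory, $L$ has only finitely many characters of $p$-power order that are unramified outside a given finite set of places not dividing $p$. This proves the claim.

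The Hodge jumps of the subrepresentation add up to $k-1$, so they are $0$ and $k-1$. The last step of its filtration is thus spanned by a form $f\in S_k(\Gamma)$ with trace zero. Frobenius has characteristic polynomial $x^2-ax+\mu^{-1}p^{k-1}$, where the root of unity $\mu$ is determined by $\psi$. So $(\phi^2-a\phi+\mu^{-1}p^{k-1})f$ is $\theta^{k-1}$ of a series with bounded coefficients. Applying $\mu p^{1-k}U$ shows that $f$ is a three-term form with multiplier $\mu$.

The sum in the theorem is a direct sum of some of these subrepresentations. Their forms $f$ are independent modulo $S_k(\Gamma^c)$. Theorem \ref{Thm:log}, applied to the finitely many values of $\mu$, bounds their number by $O(\log k)$.
\end{proof}

\subsection{Example: a lift of $\overline{\Gamma_1(6)}$}
One of the noncongruence lifts $\Gamma$ in \cite[Section 10]{KSV} has $S_3(\Gamma)$ spanned by
$$
f_3=\sqrt{\eta(\tau)^5\eta(2\tau)^5\eta(3\tau)\eta(6\tau)} .
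$$
It is shown there that $f_3$ satisfies three-term congruences with a congruence newform. In every even weight, $S_k(\Gamma)=S_k(\Gamma_1(6))$ has a basis of eigenforms for $T_p$. In odd weight, $S_k(\Gamma)=f_3\,M_{k-3}(\Gamma_1(6))$ has dimension $k-2$, while $S_k(\Gamma^c)=0$, and we can take $L=\Q$.

Fix a good prime $p$. By Theorem \ref{Thm:basis}, this space has no basis of three-term forms in any odd weight $k\ge Cp^2$. By Theorem \ref{Thm:galois}, the modular subrepresentations account for only $O(\log k)$ of the $2k-4$ dimensions of $V_k(\Gamma)$.

\end{document}
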